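\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\cat}{{\rm cat}}
\newcommand{\Int}{{\rm Int}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{proof}{\par{\bf Proof.} }{ $\Box$\par\medskip}

\title{Zeros of closed 1-forms and \\ the number of homoclinic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Farber proved that if a closed 1-form in a class $\xi$ has fewer than $\cat(M,\xi)$ zeros, then each of its gradient-like flows has a homoclinic cycle. We determine how many cycles are forced. With $k$ zeros and $h$ simple homoclinic cycles one always has $k+\lceil h/2\rceil\ge\cat(M,\xi)$, and there is a continuum of cycles if $\cat(M,\xi)>2k$. We find the least possible $h$ for all values of $k$ and $\cat(M,\xi)$, and realize it by Riemannian gradients. A form with at most $\cat(M,\xi)-2$ zeros has infinitely many prime homoclinic cycles. We show that this threshold is exact, and that cycles cannot be replaced by homoclinic orbits.
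\end{abstract}

\section{Introduction}

Every nonzero class $\xi\in H^1(M;\R)$ on a closed connected manifold is represented by a closed 1-form with at most one zero \cite{F1}, \cite{FS1}. So the Lusternik - Schnirelman theorem has no literal analogue for closed 1-forms. Farber found a substitute. He introduced a homotopy invariant $\cat(M,\xi)$ and proved (Theorem 4.1 of \cite{F1}) that a form admitting a gradient-like field without homoclinic cycles has at least $\cat(M,\xi)$ zeros.

This theorem has been extended in several directions. When there are too few zeros, the integral of the form along the resulting cycle can be bounded independently of the field (\cite{F2}, Theorem 2.7). Latschev \cite{La} allowed non-isolated zeros; see also \cite{FS4}, Theorem 12. There are versions for chain recurrent sets \cite{F2}, \cite{FK}, for manifolds with boundary \cite{LS} and for noncompact manifolds \cite{Fu}. Sch\"utz \cite{Sch} estimated the least number of zeros compatible with the absence of cycles. As far as we know, the existing theorems produce one homoclinic cycle, however many zeros are missing.

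In this paper we remove the hypothesis on the flow. Theorem \ref{local} bounds $\cat(M,\xi)$ by the categories of the sets swept out by the homoclinic cycles, and contains the theorems of Farber and Latschev. From it we derive our main result, Theorem \ref{main}, which counts the cycles. Together with the examples of \S\ref{examples} it shows that, among all forms with $k\ge1$ zeros in classes with $\cat(M,\xi)=c>k$, the least number of simple homoclinic cycles is exactly
\begin{equation}\label{table}
\begin{cases}
1&\mbox{if } k=1,\ c=2,\\
2(c-k)&\mbox{if } k\ge2,\ c\le 2k,\\
\mbox{the continuum}&\mbox{if } c>2k.
\end{cases}
\end{equation}
The minimum here is taken over all closed manifolds; we do not claim that it is attained on each of them.

Two stronger forms of Farber's theorem suggest themselves: that a deficit of zeros forces infinitely many prime cycles, and that it forces a homoclinic orbit, i.e.\ a cycle of length one. The first is true as soon as two zeros are missing (Corollary \ref{prime}) and false if one is missing (Theorem \ref{one}). The second is false already for forms with two zeros, however large $\cat(M,\xi)$ is (Theorem \ref{two}).

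The induction in \S\ref{classes} adapts the Lusternik - Schnirelman argument for Morse decompositions, cf.\ \cite{R}. The cutting argument in \S\ref{count} is a variant of the covering technique of \cite{D}, \cite{OS}. The examples develop the method of colliding critical points due to Takens \cite{T}, which was applied to closed 1-forms in \cite{F1}. What we add to this method is control over the gradient flow.

\section{An estimate on the numbers of zeros and cycles}

Let $M$ be a closed connected smooth manifold and let $\omega$ be a smooth closed 1-form in a class $\xi\in H^1(M;\R)$. An open set $F\subset M$ is {\it categorical} if its inclusion is null-homotopic. It is {\it $N$-movable} if there is a homotopy $F\times[0,1]\to M$, starting at the inclusion, such that $\int\omega\le-N$ along the track of every point. The number $\cat(M,\xi)$ is the least $c$ such that, for every $N$, the manifold is covered by one $N$-movable set and $c$ categorical sets \cite{F1}. For $A\subset M$ we write $\cat_M(A)$ for the least number of categorical sets covering $A$.

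Suppose that $\omega$ has finitely many zeros. We call a smooth field $v$ {\it gradient-like} if it vanishes at the zeros and $\omega(v)>0$ elsewhere. In \cite{F1} one also requires $v$ to be a Riemannian gradient near the zeros. Our estimates do not need this condition, and all our examples satisfy it. By a partition of unity, such a field is the gradient for a metric on the whole of $M$.

We denote by $x\cdot t$ the flow of $-v$, and orient all orbits by this flow. The {\it weight} of an orbit segment $\gamma$ is $-\int_\gamma\omega\ge0$. A {\it connecting orbit} is a nonconstant orbit which tends to zeros in both directions. A {\it homoclinic cycle} is a cyclically ordered sequence of connecting orbits, each ending at the zero where the next begins. The cycle is {\it simple} if these zeros are distinct, and {\it prime} if it is not a repetition of a shorter cycle.

\begin{theorem}\label{main}
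Let $\omega$ have $k$ zeros, and let $v$ be any gradient-like field for $\omega$. Let $h$ be the number of simple homoclinic cycles of $v$. Then
$$k+\lceil h/2\rceil\ \ge\ \cat(M,\xi).$$
If $k\ge2$, then $k+h/2\ge\cat(M,\xi)$. If $\cat(M,\xi)>2k$, then $v$ has a continuum of simple homoclinic cycles.
\end{theorem}

The following statement is more precise.

\begin{theorem}\label{three}
Let $\omega$ have $k<c=\cat(M,\xi)$ zeros. Then every gradient-like field has one of the following properties:

{\rm (a)} it has a continuum of simple homoclinic cycles;

{\rm (b)} at least $c-k$ zeros carry two or more homoclinic orbits each;

{\rm (c)} $k=c-1\ge1$, and every zero carries a homoclinic orbit.
\end{theorem}

\begin{corollary}\label{prime}
If $v$ has only finitely many prime homoclinic cycles, then $k\ge\cat(M,\xi)-1$, and $k\ge\cat(M,\xi)$ unless every zero carries exactly one homoclinic orbit. If $k\le\cat(M,\xi)-2$, the number of prime homoclinic cycles of weight at most $T$ grows at least exponentially with $T$.
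\end{corollary}

\section{Homoclinic classes}\label{classes}

\subsection{Statement of the result}

In this section the zeros need not be isolated. We assume only that $\omega(v)\ge0$ and that $Z=\{\omega(v)=0\}$ is a disjoint union of closed invariant sets $Z_1,\dots,Z_k$. Fix $N>0$ so large that every cover by an $N$-movable set and categorical sets uses at least $\cat(M,\xi)$ of the latter. This $N$ depends only on $\omega$.

If the forward orbit of $x$ has finite weight, then $\omega(v)$ tends to zero along it. Its limit set is connected, and hence lies in one $Z_i$; we put $e_+(x)=i$. We define $e_-(x)$ similarly. An orbit outside $Z$ is {\it short} if its total weight is at most $N$.

Write $i\succeq j$ if $i=j$ or if a sequence of short orbits leads from $Z_i$ to $Z_j$. The equivalence classes of this preorder are the {\it homoclinic classes}; they are partially ordered by $\succeq$. For a class $C$, let $H_C$ be the union of the sets $Z_i$, $i\in C$, and of all short orbits with both ends in $C$. Each of these orbits lies on a simple cycle of short orbits.

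\begin{theorem}\label{local}
The sets $H_C$ are compact, and there is a chain of classes $C_1\succ\dots\succ C_r$ such that
\begin{equation}\label{chain}
\cat(M,\xi)\ \le\ \sum_{i=1}^r\cat_M(H_{C_i})\ \le\ r+\sum_{i=1}^r\dim H_{C_i}.
\end{equation}
\end{theorem}

Here $\dim$ is the covering dimension. If there are no cycles, each $H_C$ is one of the $Z_i$. We then recover the estimates of Farber and Latschev, with the sum restricted to a single chain.

\subsection{Limits of orbits}

\begin{lemma}\label{broken}
If there are orbit segments of weight at most $N$ whose initial points tend to $Z_i$ and whose end points tend to $Z_j$, then $i\succeq j$.
\end{lemma}

\begin{proof}
Choose disjoint compact neighborhoods $V_l$ of the sets $Z_l$. There is $\delta>0$ such that $y\cdot[0,1]$ has weight at least $\delta$ whenever $y$ lies on the frontier of some $V_l$. We use induction on an integer $r$ such that all the given segments $x_n\cdot[0,t_n]$ have weight less than $r\delta$. The case $r=0$ is vacuous, and we may assume $i\ne j$.

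Let $x_n\cdot s_n$ be the first point of the segment on the frontier of $V_i$. Passing to a subsequence, let these points converge to $y$. Since $Z_i$ and $Z_j$ are invariant, $s_n\to\infty$ and $t_n-s_n\to\infty$. Thus the orbit of $y$ is short and its backward half lies in $V_i$. It leads from $Z_i$ to some $Z_l$. We may choose $s_n'\in[s_n+1,t_n]$ with $x_n\cdot s_n'$ tending to $Z_l$. The segments $x_n\cdot[s_n',t_n]$ have weight less than $(r-1)\delta$, so $l\succeq j$.
\end{proof}

Let $K$ be the closed set of points whose forward orbit has weight at most $N$.

\begin{lemma}\label{limits}
Let $x_n\in K$, $e_+(x_n)=j$ and $x_n\to x$. Then $e_+(x)\succeq j$. If moreover $t_n\to\infty$ and $x_n\cdot t_n\to y$, then the orbit of $y$ has weight at most $N$ and
$$e_+(x)\succeq e_-(y)\succeq e_+(y)\succeq j.$$
\end{lemma}

\begin{proof}
If $s_n\to\infty$ slowly enough, then $x_n\cdot s_n$ tends to $Z_{e_+(x)}$, and Lemma \ref{broken} gives the first claim. In the second situation, every compact piece of the orbit of $y$ is a limit of segments of weight at most $N$. We may also arrange that $2s_n\le t_n$ and that $x_n\cdot(t_n-s_n)$ tends to $Z_{e_-(y)}$. Now apply Lemma \ref{broken} to $x_n\cdot[s_n,t_n-s_n]$, and the first claim to the points $x_n\cdot t_n$.
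\end{proof}

If points of $H_C$ converge to $y$, the orbit of $y$ has weight at most $N$. The first claim of Lemma \ref{limits}, applied to the flow and to its reverse, gives $C\succeq e_-(y)\succeq e_+(y)\succeq C$. Hence $H_C$ is compact.

\subsection{Proof of Theorem \ref{local}}

\begin{lemma}\label{cover}
Given open neighborhoods $O_C$ of the sets $H_C$, there is an open cover $M=F\cup\bigcup_C U_C$ such that $F$ is $N$-movable, each $U_C$ can be deformed in $M$ into $O_C$, and $U_C\cap U_D=\emptyset$ whenever $C$ and $D$ are incomparable.
\end{lemma}

\begin{proof}
Put $F=M-K$. The time at which the orbit of $x\in F$ reaches weight $N$ depends continuously on $x$, so $F$ is $N$-movable.

Put $K_C=\{x\in K;\ e_+(x)\in C\}$ and $K_C^+=\bigcup_{D\succeq C}K_D$. The sets $K_C^+$ are closed by Lemma \ref{limits}. We list the classes so that larger ones come first, and construct the sets $U_C$ in this order. We require that $K_C^+\subset\bigcup_{D\succeq C}U_D$, and that $\bar U_C$ miss $K_D^+$ for every $D$ incomparable with $C$.

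By induction, the compact set
$$A=K_C^+-\bigcup_{D\succ C}U_D$$
lies in $K_C$. We claim that $A\cdot T\subset O_C$ for some $T$. Otherwise there are $x_n\in A$ and $t_n\to\infty$ with $x_n\to x\in A$ and $x_n\cdot t_n\to y\notin O_C$. But Lemma \ref{limits} gives $y\in H_C$.

If $D$ is incomparable with $C$, then $A$ misses $K_D^+$. It also misses $\bar U_D$, if that set is already constructed. So a sufficiently small neighborhood $U_C$ of $A$ has all the required properties.
\end{proof}

Choose $O_C$ to be a union of $\nu(C)=\cat_M(H_C)$ categorical sets. Pulling them back by the deformation, we cover $U_C$ by $\nu(C)$ categorical subsets. Let $\ell(C)$ be the largest sum of the numbers $\nu$ along a chain with smallest element $C$. Label the subsets of $U_C$ by $\ell(C)-\nu(C)+1,\dots,\ell(C)$. Distinct comparable classes receive different labels, so the sets with a given label are disjoint. Their union is categorical because $M$ is connected. Hence $\cat(M,\xi)\le\max_C\ell(C)$, which is the first inequality in (\ref{chain}).

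A cover of a compact $d$-dimensional set $H\subset M$ by balls has a refinement consisting of $d+1$ finite families of disjoint closed sets. Thickening these sets gives $\cat_M(H)\le d+1$, and the second inequality follows. $\Box$

\section{Counting the cycles}\label{count}

We return to forms with finitely many zeros. Call a class $C$ {\it circular} if $H_C$ is a single simple homoclinic cycle. The dimension estimate charges two categorical sets for each such class. The next lemma shows that one is enough, apart from at most one extra set in total.

\begin{lemma}\label{circles}
Put $\nu(C)=1$ for circular classes and $\nu(C)=\cat_M(H_C)$ for the others. Then $\cat(M,\xi)\le1+\sum_C\nu(C)$. If some class is not circular, then $\cat(M,\xi)\le\sum_C\nu(C)$.
\end{lemma}

\begin{proof}
For a circular class, $H_C$ is an embedded circle on which $\xi$ is nonzero. Approximating $\xi$ by a rational class and clearing denominators, we find a map $\theta:M\to\R/\Z$ of nonzero degree on each of these circles.

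Apply Lemma \ref{cover}. For circular $C$ take a neighborhood $O_C$ which can be deformed in $M$ into $H_C$. For the other classes cover $U_C$ by $\nu(C)$ categorical sets, as before. Let $G$ be one of these categorical sets; if all classes are circular, add $G=\emptyset$ as an extra set. Shrink $G$ to an open set $G'$ with $\bar G'\subset G$, so that we still have a cover. Since $\theta|_G$ lifts to $\R$, we may change $\theta$ by a homotopy so that $\theta=0$ on $G'$.

Let $C$ be circular, and let $A\subset U_C$ be an open set on which $\theta$ is not surjective. Then $A$ is categorical. Indeed, its inclusion is homotopic to a map $A\to H_C$ whose composition with $\theta$ is null-homotopic. As $\theta|_{H_C}$ has nonzero degree, this map lifts to the universal cover of $H_C$.

For the circular classes choose disjoint open arcs $I_C\subset\R/\Z-\{0\}$ and points $t_C\in I_C$. Replace each corresponding $U_C$ by $U_C-\theta^{-1}(t_C)$, and replace $G'$ by
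$$G'\cup\bigcup_C\big(U_C\cap\theta^{-1}(I_C)\big).$$
The last set is a disjoint union of categorical sets. We obtain a cover of the required size.
\end{proof}

{\bf Proof of Theorem \ref{three}.} If $k=0$ then $c=0$ by Theorem \ref{local}, so $k\ge1$. Suppose first that some $H_C$ has dimension at least two. By the countable sum theorem it contains uncountably many orbits. It therefore meets some compact disk transversal to the flow in an uncountable compact set, which has the cardinality of the continuum. Each orbit meets the disk in a countable set, and each nonconstant orbit in $H_C$ lies on a simple cycle. This gives (a).

Now suppose that all the $H_C$ have dimension at most one, so that $\nu(C)\le2$. Then $\nu(C)\le|C|$, unless $C$ is a single zero carrying at least two homoclinic orbits; in that case $\nu(C)\le|C|+1$. If some class is not circular, Lemma \ref{circles} gives (b). If all classes are circular, it shows that there are at least $c-1\ge k$ classes. Hence $k=c-1$ and each class is a single zero, which gives (c). $\Box$

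\medskip
{\bf Proof of Theorem \ref{main} and Corollary \ref{prime}.} We may assume that $k<c$. In case (b) we have $h\ge2(c-k)$, and in case (c) we have $h\ge k$ and $c-k=1$. Both cases imply $c\le2k$. This proves Theorem \ref{main}. In cases (a) and (b), two distinct simple cycles pass through a common zero. Distinct primitive cyclic words in these two cycles give distinct prime cycles. The number of such words grows exponentially with their length, and the Corollary follows. $\Box$

\section{A cohomological lower bound}

For the examples we need a cup-length estimate. Let $\xi$ be a primitive integral class and $\tilde M$ its infinite cyclic covering. Let $f:\tilde M\to\R$ be a primitive of the lift of $\omega$, and $\tau$ the covering translation with $f\circ\tau=f+1$. For a nonzero element $\mu$ of a field $\kk$, denote by $H^*(M;\mu^\xi)$ the cohomology of the cochains on $\tilde M$ satisfying $u(\tau\sigma)=\mu u(\sigma)$. It is dual to the homology of $C_*(\tilde M;\kk)/(\tau-\mu)$.

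\begin{theorem}\label{cup}
Let $\kk$ have a non-Archimedean absolute value with $|\mu|>1$. Suppose that $u\cup w_1\cup\dots\cup w_r\ne0$, where $u\in H^*(M;\mu^\xi)$ and the classes $w_j\in H^*(M;\kk)$ have positive degrees. Then $\cat(M,\xi)>r$.
\end{theorem}

For transcendental complex $\mu$ this is a theorem of Farber and Sch\"utz \cite{FS2}. Monodromies which are not algebraic integers were used for the larger invariants ${\rm Cat}$ and $\cat^1$ in \cite{F2}, \cite{FS3}. We will need a case in which $\mu$ lies in the exceptional set ${\rm Supp}$ of \cite{F1}, \cite{FS2}.

\begin{proof}
For a singular chain $\zeta=\sum\lambda_\sigma\sigma$ in $\tilde M$ put
$$\|\zeta\|=\max_\sigma|\lambda_\sigma|\,|\mu|^{\max f\circ\sigma}.$$
By the ultrametric inequality, subdivision does not increase this norm. Subdivision and simplicial approximation give an equivariant integral chain equivalence from singular to simplicial chains which raises heights by a bounded amount. Composing it with a simplicial cocycle, we represent $u$ by a cocycle with $|u(\zeta)|\le C\|\zeta\|$ for a constant $C$.

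After scaling, the classes $w_j$ are defined over the valuation ring of $\kk$. Fix a chain $\zeta$, which is a cycle modulo $\tau-\mu$, on which the given product has a value $\lambda\ne0$. Suppose that $M=F\cup F_1\cup\dots\cup F_r$, with $F$ $N$-movable and the $F_j$ categorical. Represent $w_j$ by a cocycle over the valuation ring which vanishes on the simplices in $F_j$. Subdivide $\zeta$ so that each simplex projects into a member of the cover.

The cap product of $\zeta$ with $w_1\cup\dots\cup w_r$ is then a twisted cycle lying over $F$. Its norm is at most $\|\zeta\|$, and $u$ takes the value $\pm\lambda$ on it. The homotopy of $F$ moves it to a homologous twisted cycle of norm at most $|\mu|^{-N}\|\zeta\|$. Thus $|\lambda|\le C|\mu|^{-N}\|\zeta\|$, which is impossible for large $N$.
\end{proof}

\section{Colliding the zeros with control of the flow}

Let $m=\dim M\ge8$. Let $\phi:M\to\R/\Z$ be a smooth map with finitely many critical points, and let $v$ be gradient-like for $d\phi$.

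By a {\it tree} we mean a contractible subset $\Gamma$ of one fiber of $\phi$, consisting of finitely many disjoint nodes joined by smooth arcs with disjoint interiors. A node is a Morse zero, or a smooth closed disk of codimension at least three in $M$ (possibly a point); $\Gamma$ contains no other zeros. The arcs leave the nodes in distinct directions and are not tangent to the disks. At a zero the fiber is a cone, and the arcs are rays in suitable polar coordinates.

A smoothed distance from $\Gamma$, taken homogeneous in these cones, is a continuous function $q\ge0$ on a neighborhood of $\Gamma$ in the fiber. It vanishes exactly on $\Gamma$, and elsewhere is smooth without critical points. A {\it wall} is a hypersurface in the punctured neighborhood which is closed in it, separates it, and on which $q$ has no critical points. An example is a cross-section of an arc. We fix a finite family of disjoint walls.

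Let $f$ be the real lift of $\phi$ near the fiber, vanishing on the fiber. Extend $q$ to be constant along the orbits in a thin slab about the fiber, and zero on the orbits tending to zeros in $\Gamma$. For small $\epsilon>0$ define the {\it block}
$$B=\{\chi(q)+f^2\le\epsilon^2\}.$$
Here $\chi$ is smooth, vanishes on $[0,\epsilon]$, has positive derivative beyond $\epsilon$, and $\chi(2\epsilon)=\epsilon^2$. Orbits enter $B$ where $f>0$ and leave it where $f<0$. The boundary contains two {\it flat faces} $\{q<\epsilon,\ f=\pm\epsilon\}$. Put
$$S=\{q=0,\ f=\epsilon\},\qquad U=\{q=0,\ f=-\epsilon\},\qquad\Omega=\partial B-S-U.$$
The orbits through the walls divide $B$ into {\it sides}, and meet $\Omega$ in a hypersurface $E$. A side is {\it free} if it is cut off by one cross-section of an arc and contains no zeros.

\begin{lemma}\label{collide}
One can change $\phi$ and $v$ inside $B$, keeping $v$ gradient-like and preserving the class of $d\phi$, so that $B$ contains exactly one zero $p$, the field is a Riemannian gradient near $p$, and the following holds.

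{\rm (a)} An orbit tends to $p$ inside $B$ if and only if it enters through $S$. It comes from $p$ inside $B$ if and only if it leaves through $U$.

{\rm (b)} An orbit entering through $\Omega$ leaves through the same component of $\Omega-E$, or of $E$.

{\rm (c)} On one chosen free side, the orbits entering through $\Omega$ leave at the same points as before.

Moreover, let $\Psi:\partial B\to\partial B$ be continuous, equal to the identity outside a compact subset of the flat faces, and a diffeomorphism of $\Omega$ onto the complement of $\Psi(S\cup U)$. Then one can obtain {\rm (a)} and {\rm (b)} with $S,U,\Omega,E$ replaced by their images under $\Psi$.
\end{lemma}

The proof is given in the Appendix.

We will also use the Kupka - Smale transversality argument \cite{Sm} in the following standard form. Given countably many submanifolds of the exit and entrance parts of the blocks, an arbitrarily small perturbation of $v$ makes the corresponding families of orbits meet transversally. It suffices to perturb $v$ in an open set crossed by all the orbits concerned.

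\section{Sharpness}\label{examples}

\begin{theorem}\label{sharp}
For any integers $d_1,\dots,d_k\ge0$ there exist a closed manifold $M$, a closed 1-form with exactly $k$ zeros $p_1,\dots,p_k$, and a Riemannian gradient of this form, such that
$$\cat(M,\xi)=k+d_1+\dots+d_k$$
and every simple homoclinic cycle is a homoclinic orbit. The zero $p_j$ and its homoclinic orbits form a set of dimension $d_j$. There are no such orbits if $d_j=0$, and exactly two if $d_j=1$.
\end{theorem}

Thus (\ref{chain}) is sharp for all possible dimensions. Taking $c-k$ of the $d_j$ equal to one and the rest equal to zero gives the second line of (\ref{table}). The first line comes from the next result.

\begin{theorem}\label{one}
There is a closed 1-form with one zero, in a class with $\cat(M,\xi)=2$, whose gradient for some metric has exactly one homoclinic orbit. For every $k\ge1$ there is a gradient with $k$ zeros and exactly $k$ prime homoclinic cycles, in a class with $\cat(M,\xi)=k+1$.
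\end{theorem}

\begin{theorem}\label{two}
For every $c$ there is a closed 1-form with two zeros, in a class with $\cat(M,\xi)\ge c$, whose gradient for some metric has no homoclinic orbits.
\end{theorem}

\subsection{A family of Morse forms}\label{family}

Let $W=(S^1\times S^7)\,\#\,{\mathbf{HP}}^2$. It has a Morse - Bott function $Q:W\to[-1,1]$ whose critical set consists of two extremal circles and one point $z$ of index $4$, with $Q(z)=0$. To obtain $Q$, start with the height function of $S^7$. Take a Morse function on ${\mathbf{HP}}^2$ with three critical points, remove a neighborhood of a gradient line joining its extrema, and insert the remainder in place of a flow box at height zero.

Let $\xi$ generate $H^1(W;\Z)$. The set $Q^{-1}(0)-z$ is connected and contains a loop on which $\xi=1$. Represent $\xi$ by a form $\eta$ which vanishes near $z$ and is the angular form near the two circles. Choose a metric which is a product near these circles and Euclidean in a Morse chart at $z$.

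On $Y={\mathbf{RP}}^n$ with the round metric take $\rho=L\sum_{i=0}^n ix_i^2$, where $L$ is a positive integer. It has critical points $y_0,\dots,y_n$ of indices $0,\dots,n$. Its stable and unstable manifolds are open in coordinate subspaces and meet transversally. Exactly two orbits lead from $y_{i+1}$ to $y_i$.

On $M=Y\times W$, with the product metric, consider
$$\omega_0=d\rho+\eta+d\kappa+\lambda\,dQ,$$
where $\kappa$ is any function vanishing near $Y\times{\rm Crit}(Q)$. For large $\lambda$, the function $Q$ decreases strictly along the orbits outside $Y\times{\rm Crit}(Q)$. The zeros are then the Morse points $z_i=(y_i,z)$, of index $i+4$, and all connecting orbits lie in $Y\times z$. We have $\omega_0=d\phi$ for a map $\phi:M\to\R/\Z$ with all zeros in $\phi^{-1}(0)$. The regular fibers are connected, because $\xi$ is primitive and all indices lie between $4$ and $m-4$.

Take $\kk={\mathbf F}_2(\mu)$, with the absolute value given by the degree in $\mu$. The Euler characteristic of $W$ is $1$, so $H^*(W;\mu^\xi)\ne0$. Multiply a nonzero class by the $n$-th power of the generator of $H^1(Y;{\mathbf F}_2)$. Theorem \ref{cup} gives
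\begin{equation}\label{lower}
\cat(M,\xi)\ge n+1.
\end{equation}

\subsection{Proof of Theorem \ref{sharp}}

Take $L=1$ and $n+1=\sum(d_j+1)$. Divide $\{0,\dots,n\}$ into consecutive intervals of sizes $d_1+1,\dots,d_k+1$. Whenever $i$ and $i+1$ lie in the same interval, join $z_i$ to $z_{i+1}$ by an arc in $\{Q=0\}$ along which $d\rho+\eta$ has integral zero. We choose these arcs embedded, with disjoint interiors missing $Y\times z$, and equal near their ends to distinct rays in the factor $W$. Next choose $\kappa$ so that $d\rho+\eta+d\kappa$ vanishes along the arcs, and finally choose $\lambda$ large.

We obtain $k$ trees in $\phi^{-1}(0)$, with blocks $B_1,\dots,B_k$. Put a wall across each arc, and let $P_i$ be the closed side containing $z_i$. We claim that for small $\epsilon$:

\smallskip
$(*)$ {\it if an orbit segment of weight at least $1/2$ leads from $P_i$ to $P_l$, then $l<i$.}
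\smallskip

Consider such segments with $\epsilon\to0$. The function $Q$ is monotone along them and tends to zero at their ends, so it tends to zero uniformly. Their durations are bounded below, so they can accumulate only on $Y\times z$. Their ends therefore tend to $z_i$ and $z_l$. Since $\omega_0=d(\rho+\lambda Q)$ near $Y\times z$, their weights tend to $i-l$. This proves $(*)$.

Fix such an $\epsilon$. The time which an orbit can spend in $\{|Q|\le1/2\}$ without entering the interior of a block is bounded, and this remains true for nearby fields. Hence $(*)$, for segments outside the blocks, survives small perturbations near $\phi^{-1}(1/2)$.

Apply Lemma \ref{collide} to each block, obtaining zeros $p_1,\dots,p_k$. By $(*)$ and part (b) of the lemma, the index $i$ of the side decreases at every return of an orbit to the blocks. So all simple cycles are homoclinic orbits, and there are none at $p_j$ if $d_j=0$.

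The sets $S$ and $U$ of the blocks consist of the stable and unstable spheres of the points $z_i$, together with curves coming from the arcs. Perturb the field near $\phi^{-1}(1/2)$ to achieve transversality. The orbits through the curves fill sets of dimension two, and the orbits through the spheres fill sets of codimension at least four. Hence no connecting orbit begins or ends on one of the curves. The orbits from the unstable sphere of $z_i$ to the stable sphere of $z_l$ fill a countable union of manifolds of dimension $i-l$. The homoclinic set of $p_j$ therefore has dimension at most $d_j$. By (\ref{lower}) and Theorem \ref{local},
$$n+1\le\cat(M,\xi)\le k+\sum d_j=n+1,$$
and all these dimensions equal $d_j$.

Finally, let $d_j=1$, with corresponding interval $\{i,i+1\}$. By $(*)$, a homoclinic orbit of $p_j$ leaves the blocks only once, and runs from the unstable sphere of $z_{i+1}$ to the stable sphere of $z_i$. Before the perturbation there were exactly two such segments, both transversal. As the durations are bounded, there are exactly two after a small perturbation. $\Box$

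\subsection{Proof of Theorem \ref{one}}

{\it Step 1. The manifold.} We thicken the mapping torus used in Example 3.4 of \cite{F1}, one dimension higher. Choose an orientation preserving embedding $j$ of $A=S^3\times D^6$ into its interior, of degree two on $H_3$. Glue the ends of $A\times[0,1]$ by $(x,1)\sim(j(x),0)$. Round the corners so that $\partial/\partial s$, where $s$ is the last coordinate, points strictly inward along the boundary of the resulting manifold $X$. Then
$$X\simeq(S^1\vee S^3)\cup_{2\tau-1}e^4.$$
The boundary is obtained from the simply connected manifold $A-\Int j(A)$ by gluing its two boundary components, so $\pi_1(\partial X)=\pi_1(X)=\Z$.

Let $M=X\cup X'$ be the double, and let $\xi$ be the pullback of $[ds]$ under the folding map $M\to X$. Take $\kk={\mathbf Q}$ with the 2-adic absolute value, and $\mu=1/2$. By the Wang sequence, multiplication by $\xi$ is an isomorphism $H^3(X;\mu^\xi)\to H^4(X;\mu^\xi)$ of one-dimensional spaces. Since $X$ is a retract of $M$, Theorem \ref{cup} gives $\cat(M,\xi)\ge2$.

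\medskip
{\it Step 2. A Morse form.} By general position, the above cell structure is realized by a handlebody $(S^1\times D^9)\cup h^3\cup h^4$ embedded in $X'$. Its complement is an $h$-cobordism, and is a product because ${\rm Wh}(\Z)=0$. Homotopic embeddings of $S^3$ in a 9-manifold are isotopic, so $h^4$ may be attached along any embedded sphere in the class $2\tau-1$.

We choose a sphere meeting the belt sphere of $h^3$ in exactly two points. The term $-1$ comes from a transversal point. The term $2\tau$ comes from a point near which the projection to the core disk $D^3\subset\C\times\R$ is $(\zeta,t)\mapsto(\zeta^2,t)$.

This gives a Morse - Bott function $G$ on $X'$ with a minimal circle and critical points $b,a$ of indices $3,4$. Take its standard gradient-like field, add a rotation in the positive direction of $\xi$ near the circle, and continue the field by $\partial/\partial s$ on $X$. Call the result $v$. Extend $G$ over $X$ so that $v(G)\ge0$.

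Represent $\xi$ by a form $\eta$ which equals $ds$ on $X$, vanishes near $a$ and $b$, and is the angular form near the circle. For large $\lambda$ the field $v$ is gradient-like for $d\phi=\eta+\lambda\,dG$. It has exactly two connecting orbits $\gamma_1,\gamma_2$, both from $a$ to $b$. Their weights are $w$ and $w+1$, where $w\ge1$ for large $\lambda$, and $\gamma_2$ is the transversal one.

Cut $M$ along a regular fiber just above $a$. The resulting cobordism contains no connecting orbit, so the value of $\phi$ at $a$ can be lowered without changing $v$ (\cite{M}, Theorem 4.1). Repeating this, we achieve $w=1$ and $\phi(a)=\phi(b)=0$.

\medskip
{\it Step 3. The tree.} In $V=\phi^{-1}(1/2)$ let $U_a$ be the unstable sphere of $a$ and $S_b$ the stable sphere of $b$, both taken at weight $1/2$. They meet only at a point $x_0\in\gamma_1$, where neither tangent space contains the other. The orbit $\gamma_2$ passes successively through points $x_1\in U_a$, $o\in\phi^{-1}(0)$ and $x_2\in S_b$.

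Join $x_0$ to $x_1$ by an arc $\alpha\subset U_a$, and $x_0$ to $x_2$ by an arc $\beta\subset S_b$, neither tangent at $x_0$ to the other sphere. Flowing $\alpha$ down to the critical fiber gives an arc $\Gamma_\alpha$ from $b$ to $o$. Flowing $\beta$ up gives an arc $\Gamma_\beta$ from $a$ to $o$. Their union $\Gamma$ is a tree. Since $\gamma_1$ and $\gamma_2$ are the only connecting orbits, the orbit segments joining consecutive meetings with $\Gamma$, limits at zeros included, are exactly the segments of weight one through the arc $T=\alpha\cup\beta$.

Near $o$ choose coordinates $(u,u')\in\R^3\times\R^6$ in the fiber. We take $\{u'=0\}$ to be the sheet of the unstable manifold of $a$, and $\{u=0\}$ the sheet of the stable manifold of $b$, with $\Gamma_\alpha$ and $\Gamma_\beta$ rays in them. Choose $q$ homogeneous in these coordinates, and take the cone $|u|=|u'|$ as the wall. Let $\Omega_b$ be the part of $\Omega-E$ on the side of $b$; near $o$ this is the side $|u|>|u'|$.

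\medskip
{\it Step 4. Returns to the block.} Let $R$ be the partially defined map sending an exit point of $B$ to the next entrance point. The orbits through $T$ give arcs $T_-\subset U$ and $T_+\subset S$, and $R(T_-)=T_+$. We claim that for small $\epsilon$:

\smallskip
$(**)$ {\it wherever it is defined, $R$ maps $(U-T_-)\cup\Omega_b$ into $\Omega_b$.}
\smallskip

Every orbit descending from $\Gamma$ tends to $b$ or to the attracting closed orbit in $X'$. So the returning segments have bounded weight, and as $\epsilon\to0$ they accumulate on broken orbits of positive weight from $\Gamma$ to $\Gamma$. Every such broken orbit ends on $\Gamma_\alpha$. If it ends at $o$, it is the first half of $\gamma_2$. If it starts on $\Gamma_\alpha$, it is the second half of $\gamma_2$.

An orbit leaving through $U-T_-$ cannot return through $S$, by Step 3. It returns near $\Gamma_\alpha$, and hence through $\Omega_b$, except possibly if it returns near $o$. In that case it crosses $V$ near $x_1$, where the trace of $U$ on $V$ coincides with $U_a$. So it lies in the sheet $u'=0$, and again returns through $\Omega_b$.

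An orbit leaving through $\Omega_b$ can return only by following the second half of $\gamma_2$, and then it enters through $\Omega_b$ or $S$. Near $x_2$ the trace of $S$ on $V$ coincides with $S_b$. An orbit entering through $S$ would therefore lie in the sheet $u=0$, on the other side of the wall. This proves $(**)$.

\medskip
{\it Step 5. The collision.} The piecewise smooth arc $T$ has arbitrarily small ball neighborhoods in $V$. So there is a map $V\to V$ which collapses $T$ to a point, is a diffeomorphism of $V-T$ onto the complement of this point, and is the identity outside a small neighborhood of $T$ (cf.\ \cite{T}). Transport this map by the flow to both flat faces of $B$. We obtain a map $\Psi$ as in Lemma \ref{collide}, and $R\Psi=\Psi R$.

Apply the lemma with this $\Psi$. The orbit leaving the new zero through the point $\Psi(T_-)$ is homoclinic. By $(**)$ and part (b) of the lemma, any other orbit leaving the zero makes all its later visits to $B$ through $\Psi(\Omega_b)$, and so never tends to the zero. Thus there is exactly one homoclinic orbit, and Theorem \ref{main} gives $\cat(M,\xi)=2$.

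For general $k$, take the product with the gradient of a Morse function on ${\mathbf{CP}}^{k-1}$ with $k$ critical points. Cycles are constant in the new factor, so there are exactly $k$ prime cycles. The category is at least $k+1$ by Theorem \ref{cup}, and at most $k+1$ by Corollary \ref{prime}. $\Box$

\subsection{Proof of Theorem \ref{two}}

In \S\ref{family} take $n\ge c$, $\kappa=0$ and $L>m$. Every connecting orbit has weight at least $L$. Hence the points flowing to $z_i$ with weight at most $m$ form a closed disk $\Delta_i$. These disks are disjoint and have codimension at least four; let $\Delta$ be their union.

Identify the spheres of constant weight in $\Delta_i$ with $S^d$ by the flow. Let $D^j_\pm$ be the closed hemispheres of the standard subsphere $S^j\subset S^d$, for $0\le j\le d$. Place $D^j_-$ in the sphere of weight $(d-j+1)/2$, and $D^j_+$ in the sphere of weight $m-(d-j+1)/2$. Call such a disk {\it blue} if it lies in $\phi^{-1}(1/2)$, and {\it red} if it lies in $\phi^{-1}(0)$. The zeros $z_i$ are also called red.

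An orbit in $\Delta_i$ corresponds to a point in the interior of exactly one hemisphere $D^j_\pm$. It meets the disks
$$D^d_+,\ \dots,\ D^{j+1}_+,\ D^j_\pm,\ D^{j+1}_-,\ \dots,\ D^d_-$$
in this order, and then tends to $z_i$. The colors alternate, beginning with blue.

Join the zeros and the red disks into one tree, with a wall separating all the zeros from all the disks. Join the blue disks and an auxiliary point outside $\Delta$ into a second tree, with a wall separating this point from the disks. The fibers are connected, and we may choose the interiors of the arcs to miss $\Delta$.

Apply Lemma \ref{collide} to thin blocks about both trees, using part (c) on the sides containing the disks. The set $\Delta$ meets the other sides only in the local stable manifolds of the $z_i$. We obtain a red zero and a blue zero. The orbits in $\Delta$ are now broken at the disks, but outside the blocks they are unchanged.

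The orbits through the interiors of the arcs fill sets of dimension two, and the stable and unstable sets of the new zeros have codimension at least four. By a perturbation outside $\Delta$ and the blocks, we arrange that no connecting orbit begins or ends on the curves corresponding to the arcs.

Every connecting orbit now arrives through $\Delta$. If it starts from one of the disks, it remains in $\Delta$ and ends at the zero of the other color. Otherwise it starts from the red zero, through the unstable sphere of some $z_l$. It must then enter $\Delta$ through the boundary, and it ends at the blue zero. So there is no homoclinic orbit, while $\cat(M,\xi)\ge c$ by (\ref{lower}). $\Box$

\appendix
\section{\large Appendix: Proof of Lemma \ref{collide}}

{\it The block is a ball.} Choose a bump function $b\ge0$ supported in $(-1/2,1/2)$, with $b(0)>0$. On $B-\Gamma$ choose a field $\Xi'$ which is tangent to the levels of $f$ and to the hypersurfaces swept out by the walls, vanishes where $|f|\ge q/2$, and satisfies $\Xi'(q)=q\,b(f/q)$. Put
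$$\Xi=f\,v/v(f)+\Xi'.$$
Then $\Xi(f)=f$. The field $\Xi$ points outward along $\partial B$ and is parallel to $v$ near the flat faces. Its backward orbits tend to $\Gamma$ uniformly. Its flow gives coordinates $(t,\theta)\in(-\infty,0]\times\partial B$ on $B-\Gamma$ in which $f=e^tf_0(\theta)$, where $f_0=f|_{\partial B}$.

Thus $B$ deforms into any neighborhood of the contractible polyhedron $\Gamma$, and is contractible. Also $\partial B\simeq B-\Gamma$ is simply connected, since $\Gamma$ has codimension at least three. By the $h$-cobordism theorem \cite{M}, $B$ is a standard ball.

Identify $B$ with the unit ball in $\R^m$ so that $t=\log|x|$ and $\theta=x/|x|$ near the boundary. From now on $t,\theta$ denote these polar coordinates on the whole punctured ball. Near $\partial B$ the field $v$ is tangent to the cones over $S$, $U$ and $E$. The same holds for their images under $\Psi$, because $v$ is radial near the flat faces.

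\medskip
{\it A function on the sphere.} Put $\Sigma=f_0^{-1}(0)$. The map $(q,f)$ takes $\partial B$ onto a plane arc. A parameter along this arc gives a continuous function $g_0:\partial B\to[-1,1]$ which is odd in $f$, equals $f_0$ near $\Sigma$, and equals $1$ on $S$ and $-1$ on $U$. It is smooth on $\Omega$, and neither $g_0|_\Omega$ nor $g_0|_E$ has critical points. If $\Psi$ is given, we transport $g_0$ and all the sets by $\Psi$ and keep the same notation.

Choose a line field along $E$, transversal to $E$ and annihilated by $dg_0$. After an isotopy of our identification, it is orthogonal to $E$ near $E\cap\Sigma$ in the round metric. By uniqueness of tubular neighborhoods, there is a diffeomorphism $\psi$ of $\Omega$ which fixes $E$ pointwise and takes its normal lines to this line field. We may take $\psi$ to be the identity near $\Sigma$, and so close to the identity that it extends continuously by the identity over $S\cup U$. The gradient of $g_0\circ\psi$ is then tangent to $E$.

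Let $g$ be the composition of $g_0\circ\psi$ with an odd homeomorphism of $[-1,1]$ which is the identity near $0$, is smooth with positive derivative in the interior, and is so flat at $\pm1$ that $g$ is smooth. To obtain such flatness, one sums, with rapidly decreasing coefficients, monotone functions which are constant near $\pm1$. The function $g$ has the same sign as $f_0$ and equals $f_0$ near $\Sigma$. Its critical set is exactly $S\cup U$, and $\nabla g$ is tangent to $E$.

\medskip
{\it The new form and the new field.} The ratio $g/f_0$ is smooth and positive. Choose $\sigma(t,\theta)$ with $\partial_t\sigma>0$, equal to $t$ near $t=0$ and to $-t^2+\log(g/f_0)$ for $t\le t_0\ll0$. Replace $f$ inside $B$ by
$$f'=e^\sigma f_0.$$
Near the center $p$ this is the smooth flat function $e^{-t^2}g(\theta)$. It has no other critical points, since $\partial_tf'\ne0$ off the cone over $\Sigma$, and $df_0\ne0$ on $\Sigma$.

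For $t\le t_0$, the Euclidean gradient of $f'$ is a positive multiple of $-2tg\,\partial_t+\nabla g$. On the compact region $t_0-1\le t\le0$, the field $Kg\,\partial_t+\nabla g$ is gradient-like for $f'$ if the constant $K$ is large. Indeed, the derivative of $f'$ along it is
$$e^\sigma\big(K\,\partial_t\sigma\cdot gf_0+\langle\nabla g,\nabla f_0\rangle+f_0\langle\nabla g,\nabla\sigma\rangle\big).$$
The last two terms have positive sum near $\Sigma$, and elsewhere the first term dominates. Patch these two fields, and the old field near $\partial B$, by a partition of unity. The resulting gradient-like field is tangent to the cones over $S$, $U$ and $E$.

The cone over $E$ is therefore invariant, and the radii over $S$ and $U$ are orbits which end and begin at $p$. Conversely, an orbit tending to $p$ eventually satisfies
$$\dot t=2tg,\qquad\dot\theta=-\nabla g$$
after a change of time, and cannot reach $t=-\infty$ in finite time. If $\theta\notin S$, then $g$ eventually becomes negative and $t$ increases, which is a contradiction. The same argument applies in backward time. Since $f'$ decreases along orbits, every orbit not tending to $p$ leaves $B$. This proves (a) and (b).

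For (c), note that a free side of $B\cap\{f=0\}$ is a regular neighborhood of a tree of disks and arcs, and hence a half-ball. The corresponding part $P$ of $\partial B$ is a disk on which the reflection $f\mapsto-f$ along the old orbits is conjugate to a linear one. By the disk theorem, we may choose the identification so that near $P$ it is a reflection of the round sphere. Make all subsequent choices equivariant there.

Over $P$ the reflection then changes the sign of $f'$ and reverses the new field. An orbit entering through $P\cap\Omega$ stays over $P$ and crosses the mirror $\{f'=0\}$. It therefore leaves at the mirror image of its entrance point, as the old orbit did. $\Box$

\end{document}
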